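\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mq}{m_{\rm q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\re}{Re}

\title{Local coherence of the low modes and nearly linear-cost multilevel solvers for lattice Dirac operators in rough gauge fields}
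\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirac equation on a lattice with $N$ sites. Deflation and multigrid methods for this equation rely on the \emph{local coherence} of the low modes, a property that L\"uscher observed numerically in 2007 and for which he asked for an analytic proof.

We prove local coherence for every nearest-neighbour operator, and hence for every gauge field in every dimension. Smoothed random fields, cut into blocks, approximate each low mode with an exponentially small deficit, and the number of fields needed on a block is governed by the local mode number. We then give a deterministic multilevel algorithm that solves the equation and computes the modulus of the determinant, the diagonal of the inverse, and (for Hermitian operators) the signature. Up to logarithms, its cost is bounded by a sum of cubes of local mode numbers.

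For fields drawn from the Wilson measure of any compact gauge group in two or three dimensions, we deduce that the Dirac equation can be solved in $N\operatorname{polylog}$ operations, uniformly in the continuum limit. In four dimensions we obtain the same conclusion under a hypothesis on the mode numbers.
\end{abstract}

\section{Context and informal statement of the main results}

Much of the cost of lattice gauge theory lies in solving $Du=f$, where $D$ is a discrete Dirac operator in a random gauge field. On a lattice with $N$ sites and spacing $a$, the standard bound for Krylov methods is of order $N\kappa$ operations, where the condition number $\kappa$ behaves like $(a\mq)^{-1}$ for quark mass $\mq$. The growth of the cost per site as $a\mq\to0$ is known as \emph{critical slowing down}.

In practice it is overcome by inexact deflation \cite{Lu07} or adaptive multigrid \cite{Ba10,Fr14,Br18}. These methods take a few smoothed random fields and cut them into blocks. The resulting space is found to approximate \emph{all} the low modes of $D$, although the number of these modes is proportional to the volume. L\"uscher called this property \emph{local coherence}, asked for an analytic proof \cite[\S7]{Lu07}, and later recorded that it had no theoretical explanation \cite[\S1.3.5]{Lu10}. It is now also used for variance reduction \cite{Ha26}, and is still described as empirical \cite[\S2.2]{openQCD}. A second obstacle to a theory is that $D$ is indefinite or non-normal, so that Galerkin coarse operators can have spurious small eigenvalues \cite[\S3.2]{Br18}.

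The rigorous multilevel results closest to this problem are of two kinds. Ba\l aban, O'Carroll, and Schor \cite{BOS89,BOS91} proved uniform locality of block-spin transformed Dirac operators, for the free field and for regular external fields. Nearly linear-cost algorithms are known for positive-definite problems with additional structure: elliptic operators with rough coefficients \cite{Ow17,SSO21}, matrices with a suitable local energy decomposition \cite{HHLZ18}, and connection Laplacians \cite{Ky16}. The last class does not contain $D^*D$, which differs from a connection Laplacian by an indefinite curvature term. To our knowledge, no nearly linear bound has been proved for Dirac operators in the non-abelian fields produced by the Wilson measure near the continuum limit. For determinants, the general bound is that of nested dissection \cite{Ge73}, namely $O(N^{3-3/d})$ in dimension $d\geq2$ with classical matrix multiplication.

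The present paper shows that locality of $D$ and a count of its low modes are enough for both questions. The \emph{local mode number} of a set $X$ at level $\mu$ is the total weight in $X$ of the singular vectors of $D$ with singular value at most $\mu$.

\begin{informaltheorem}[Informal statement of Theorems \ref{t:coherence}, \ref{t:solver}, and \ref{t:gauge}]
Let $D$ be any nearest-neighbour operator on a periodic lattice.
\begin{itemize}
\item The low modes of $D$ are locally coherent. A deficit of about $4^{-n}$ is reached when the number of random fields on each block is a constant times $n$ times a smoothed local mode number of a neighbourhood of that block.
\item Suppose that, for every $\ell$, blocks of side $\ell$ have local mode number $O(\ell^{d/3})$ at level $1/\ell$. Then $Du=f$ can be solved, and $|\det D|$ and the diagonal of $D^{-1}$ computed, to high accuracy in $N\operatorname{polylog}$ operations.
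\item For Wilson or staggered fermions in two- or three-dimensional lattice Yang--Mills theory at fixed positive quark mass, with high probability $Du=f$ can be solved in $N\operatorname{polylog}$ operations, uniformly in the lattice spacing and the volume.
\end{itemize}
\end{informaltheorem}

For the free Dirac operator the mode numbers in the second point are $O(1)$, so the hypothesis leaves a wide margin. We do \emph{not} prove that it holds for four-dimensional QCD in the continuum limit; there, our bounds hold for every configuration, but near-linearity is conditional (see \S\ref{s:discussion}). The first point concerns the set-up procedure used in practice, with a polynomial smoother. The other two concern the algorithm constructed below, whose logarithmic factors are large and have not been optimised.

\section{Statement of the main results}

\subsection{Local operators and mode numbers}

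Fix $d,q\geq1$. Let $\T:=(\mathbb{Z}/L\mathbb{Z})^d$ and $N:=L^d$, and let $\dist$ be the $\ell^\infty$ distance on $\T$. For $X\subset\T$, let $X^{[t]}:=\{y:\dist(y,X)\leq t\}$, and let $1_X$ denote multiplication by the indicator function of $X$ on $\ell^2(\T;\C^q)$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

For an integer $\ell\geq1$, let $\cB_\ell$ be the partition of $\T$ into \emph{blocks} that are products of the non-empty intervals $[i\ell,(i+1)\ell)\cap[0,L)$. In each direction at most one of these intervals is shorter than $\ell$.

\begin{definition}[Local operator]
An operator $D$ on $\ell^2(\T;\C^q)$ has \emph{range} $r$ if its $q\times q$ entries $D_{xy}$ vanish for $\dist(x,y)>r$. It is \emph{local} if it has range $1$ and $\|D\|\leq1$.
\end{definition}

Let $P_\mu$ and $P'_\mu$ be the spectral projectors of $D^*D$ and $DD^*$, respectively, onto $[0,\mu^2]$. The \emph{low modes} are the elements of $\ran P_\mu$. The \emph{local mode number} and its smoothed version are
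\begin{equation}\label{e:nu}
\nu(X,\mu):=\tr\big(1_X(P_\mu+P'_\mu)\big),\qquad
\bar\nu(X,\mu):=\tr\big(1_X(I+\mu^{-2}D^*D)^{-d}\big).
\end{equation}
Both are additive in $X$ and non-decreasing in $\mu$. For $X=\T$ they are, up to normalisation, the mode number and one of the spectral sums whose ensemble averages are studied in \cite{GL09}. We measure costs by
\begin{equation}\label{e:W}
W_p(\ell):=\sum_{B\in\cB_\ell}\big(1+\nu(B,1/\ell)\big)^p,\qquad
W_p^*(\ell):=\max_{j\geq0,\ 16^j\leq\ell}W_p(16^j).
\end{equation}

An \emph{operation} is an exact arithmetic operation, square root, or comparison. The notation $\tO(\cdot)$ hides a constant and a power of $\log(2N\kappa/\eps)$, where $\kappa$ bounds $\|D^{-1}\|$ and $\eps$ is the accuracy. Unless stated otherwise, these and all constants $c,C>0$ depend only on $d$ and $q$.

\subsection{Lattice Dirac operators}\label{s:dirac}

Let $d\geq2$ and let $L\geq4$ be even. A \emph{gauge field} assigns a unitary $N_c\times N_c$ matrix $U(x,y)=U(y,x)^*$ to each oriented nearest-neighbour link. We set $U(x,x):=I$, and write $U_{\square}$ for the ordered product of the links around a plaquette $\square$. Let $\Delta$ be the Fourier multiplier with symbol $\sum_{i=1}^d\sin^2p_i$.

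\begin{definition}[Dirac-type operator]\label{d:dirac}
Let $\alpha_{xy}$ be square matrices of norm at most $1/(2d+1)$ that vanish unless $x=y$ or $(x,y)$ is a link, and let $(D_U)_{xy}:=\alpha_{xy}\otimes U(x,y)$. We say that $D_U$ is of \emph{Dirac type}, with constant $c_0>0$, if the operator $D_I$ in the trivial gauge field satisfies
\begin{equation}\label{e:free}
D_I^*D_I\geq c_0\Delta\quad\text{and}\quad D_ID_I^*\geq c_0\Delta.
\end{equation}
\end{definition}

Such operators are local. With bare mass $m_0$, the symbol of $D_I^*D_I=D_ID_I^*$ is $\sum_i\sin^2p_i+(m_0+\sum_i(1-\cos p_i))^2$ for Wilson fermions and $\sum_i\sin^2p_i+m_0^2$ for staggered fermions. After division by a constant, both operators are therefore of Dirac type, for bounded $m_0$ of either sign. So is the Hermitian Wilson operator $\gamma_5D_U$ when $d$ is even.

For a compact group $\mathsf{G}\subset \mathrm{U}(N_c)$ and $\beta\geq2$, the \emph{Wilson measure} is
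\begin{equation}\label{e:wilson}
d\Prob_\beta(U):=Z^{-1}\prod_{\square}w(U_\square)\,dU,\qquad w(g):=\exp\big(-\tfrac{\beta}{2}\|g-I\|_{\HS}^2\big),
\end{equation}
where $dU$ is the product over links of the normalised Haar measure on $\mathsf{G}$.

\subsection{The main results}

The first result uses the following smoother. Given $0<\mu\leq d^{-1/2}$, let $t$ be the largest odd integer not exceeding $1/(\mu\sqrt d)$, and set
\begin{equation}\label{e:F}
F:=\mathsf{f}\big((D^*D)^{1/2}\big),\qquad \mathsf{f}(\lambda):=\Big(\frac{\sin(t\arcsin\lambda)}{t\lambda}\Big)^d.
\end{equation}
This is a polynomial in $D^*D$ of degree $d(t-1)/2$.

\begin{theorem}[Local coherence]\label{t:coherence}
Let $D$ be local, let $0<\mu\leq d^{-1/2}$, and let $b,n\geq1$ be integers. Let $\xi_1,\xi_2,\dots$ be independent standard complex Gaussian vectors in $\ell^2(\T;\C^q)$. For each $B\in\cB_b$ choose an integer
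\begin{equation}\label{e:sB}
s_B\geq 32(1+9d)^d\,n\,\bar\nu\big(B^{[n\sqrt d/\mu]},\mu\big),
\end{equation}
and let $\Pi$ be the orthogonal projector onto the span of $\{1_BF^n\xi_i: B\in\cB_b,\ i\leq s_B\}$. Then, for every $u\in\ran P_\mu$,
\begin{equation}\label{e:deficit}
\E\,\|(I-\Pi)u\|^2\leq 2\Big(3+\frac{2n\sqrt d}{b\mu}\Big)^d\,4^{-n}\,\|u\|^2.
\end{equation}
\end{theorem}

For $\|u\|=1$, the quantity $\|(I-\Pi)u\|^2$ is the \emph{deficit} of \cite[(3.15)]{Lu07}.

\begin{theorem}[Multilevel solver]\label{t:solver}
There are deterministic algorithms which, given a local operator $D$, a number $\kappa\geq\|D^{-1}\|$, and $0<\eps<1/2$, do the following.
\begin{enumerate}
\item[(i)] Let $\ell\in\{1,16,16^2,\dots\}$ with $\ell\leq L$. After a set-up of $\tO(W_3^*(\ell))$ operations, for any $f$ a vector $u$ with $\|u-D^{-1}f\|\leq\eps\|D^{-1}f\|$ is computed in
\[
\tO\big(W_2^*(\ell)+\kappa\ell^{-1}W_2(\ell)\big)\quad\text{operations.}
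\]
\item[(ii)] In $\tO(W_3^*(L))$ operations one computes such a vector $u$, the number $\log|\det D|$ to within $\eps$, and all the entries $(D^{-1})_{xy}$ with $\dist(x,y)\leq1$ to within $\eps$. If $D$ is Hermitian, its signature is computed exactly at the same cost.
\end{enumerate}
\end{theorem}

The algorithms are not given the mode numbers. In the next theorem the hidden constants also depend on $c_0$, and in parts (ii) and (iii) the notation $\tO$ also hides a power of $\log(N\beta)$.

\begin{theorem}[Dirac operators in rough gauge fields]\label{t:gauge}
Let $D=D_U$ be of Dirac type. Whenever $\|D^{-1}\|\leq\kappa$, the following bounds hold, with the set-up included.
\begin{enumerate}
\item[(i)] If $\delta>0$ and $\|U_\square-I\|\leq\delta$ for all plaquettes, then $Du=f$ can be solved to relative accuracy $\eps$ in $\tO(N+N\kappa\,\delta^{(d+1)/2})$ operations.
\item[(ii)] For all $U$ outside a set of $\Prob_\beta$-probability at most $(N\beta)^{-1}$, it can be solved in $\tO(N+N\kappa\,\beta^{-(d+1)/4})$ operations.
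\item[(iii)] Let $d=2$. For all $U$ outside a set of $\Prob_\beta$-probability at most $(N\beta)^{-1}$, everything in Theorem \ref{t:solver}(ii) can be computed in $\tO(N+N\min\{L,\kappa\}^4\beta^{-2})$ operations.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the main results}\label{s:discussion}

\paragraph{The number of test fields.}
Take $b=\lceil1/\mu\rceil$ in Theorem \ref{t:coherence}. With the smallest admissible $s_B$, additivity of $\bar\nu$ gives
\[
\dim\ran\Pi\leq\#\cB_b+Cn^{d+1}\bar\nu(\T,\mu),
\]
and the expected deficits are at most $Cn^d4^{-n}$. Thus, for every gauge field, the size of the block space is controlled by the \emph{global} smoothed mode number. If the modes are evenly spread, in the sense that $\bar\nu(X,\mu)\leq K\mu^d|X|$ for the sets $X$ in \eqref{e:sB}, then $\lceil CKn^{d+1}\rceil$ fields suffice on every block, whatever the volume, the lattice spacing, and the smallest singular value of $D$.

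A dependence on the local mode number is unavoidable. If $\Pi$ is any block-diagonal projector of rank $s_B$ on $B$, the deficits of an orthonormal basis of $\ran P_\mu$ add up to
\[
\tr((I-\Pi)P_\mu)\geq\sum_B\max\{0,\tr(1_BP_\mu)-s_B\}.
\]

\paragraph{The deflated operator.}
Let $b\geq1/\mu$ and $n=\lceil C\log(2N\kappa)\rceil$. Summing \eqref{e:deficit} over an orthonormal basis and using Markov's inequality, we find that $\|(I-\Pi)P_\mu\|\leq1/\kappa$ with probability at least $1-1/N$. Since $\|(I-P_\mu)D^{-1}\|\leq1/\mu$, it follows that $\|(I-\Pi)D^{-1}\|\leq1+1/\mu$. The inverse of L\"uscher's deflated operator is $(I-\Pi)D^{-1}(I-\Pi)$ \cite[(3.14)]{Lu07}, so its norm is then bounded independently of the quark mass and the volume.

\paragraph{The continuum limit in two and three dimensions.}
Here $\beta$ is proportional to $1/(g^2a^{4-d})$, where $g$ is the physical coupling. For Wilson or staggered fermions with bare mass $a\mq>0$ one can take $\kappa=C/(a\mq)$, since the Hermitian part of the unnormalised operator is at least $a\mq$. For $d=3$, Theorem \ref{t:gauge}(ii) gives the cost
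\[
\tO\big(N(1+g^2/\mq)\big)\qquad\text{in place of}\qquad \tO\big(N/(a\mq)\big).
\]
For $d=2$, Theorem \ref{t:gauge}(iii) gives $\tO(N)$ operations as soon as either the quark mass or the physical volume is fixed. This includes the determinant and the quark loops $(D^{-1})_{xx}$. At fixed physical volume it also includes the index of the overlap operator, which is, up to sign, half the signature of $\gamma_5D_U$ at a negative bare mass. The measure \eqref{e:wilson} is the quenched one, whereas Theorem \ref{t:gauge}(i) applies to fields from any ensemble.

\paragraph{Four dimensions.}
Now $\beta$ grows only logarithmically as $a\to0$, and Theorem \ref{t:gauge} gives no gain. Let $\Lambda$ be a fixed physical scale and take $\ell\sim1/(a\Lambda)$ and $\kappa\sim1/(a\mq)$ in Theorem \ref{t:solver}(i). Let $K\geq1$.
\begin{itemize}
\item Suppose only that the global mode number obeys $\nu(\T,1/\ell')\leq KN\ell'^{-4}$ for $\ell'\leq\ell$. Since $\nu(B,\cdot)\leq2q|B|$, we get $W_2^*(\ell)\leq CKN$ and $W_3^*(\ell)\leq CKN\ell^4$. The set-up is then nearly linear in the volume at fixed $a$, and each solve costs $\tO(KN(1+\Lambda/\mq))$.
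\item Suppose instead that $\nu(B,1/\ell')\leq K\ell'^{4/3}$ for $B\in\cB_{\ell'}$ and $\ell'\leq\ell$, at least in cubic mean over the blocks. Then set-up and solve together cost $\tO(K^3N(1+(a\Lambda)^{4/3}\Lambda/\mq))$.
\end{itemize}
Asymptotic freedom and the renormalisation of the mode number \cite{GL09} lead one to expect such bounds, with $K$ at most a power of $\log(1/a\Lambda)$. We do not prove them.

\subsection{Discussion of the ideas of the proofs}

Both constructions split frequencies with a function of $D^*D$, or of its coarse analogue. Frequencies above $1/\ell$ do not propagate much further than $\ell$ sites and can be treated locally, while the remaining ones are passed to a coarse space.

\medskip\noindent\textbf{Local coherence.}
Restricted to a block, one smoothing step is a strict contraction up to an operator whose rank is bounded by a multiple of the local mode number. Iterating over nested neighbourhoods gives rapid decay of the singular values of $1_BF^n$. This is the argument used for solutions of elliptic equations in \cite{BH03,BL11}, with a trace bound in place of the Caccioppoli inequality. Random fields then find the dominant singular space as in \cite{HMT11}; see \cite{BS18} for the use of this in local model reduction.

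\medskip\noindent\textbf{Coarse operators without spurious modes.}
We reduce to a skew-Hermitian operator $A$ and add absorption on the coarse space, obtaining $\ell A+\Pi$. If the coarse space captures the low frequencies, this operator has a bounded and exponentially local inverse. Adding a non-negative operator on the low frequencies is a known device for the Helmholtz equation \cite{GS25}, and it is combined with local solves for the high frequencies in \cite{GST26}. The coarse operator that undoes the absorption exactly is the Gaussian block-spin transform of $A$ \cite{GW82,BOS89}. Its inverse is the identity plus a compression of $(\ell A)^{-1}$, so it has no spurious small eigenvalues. It also satisfies the Ginsparg--Wilson relation, which makes the step to the next level coercive.

\medskip\noindent\textbf{Choice of the coarse spaces.}
Local spectral coarse spaces are familiar for positive-definite problems (see, e.g., \cite{HHLZ18}). The point specific to this paper is Lemma \ref{l:select}. Every vector that we retain lifts to a localised approximate low mode of the \emph{original} operator. The dimensions on all levels are therefore bounded by mode numbers of $D$, and no constants accumulate from level to level.

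\section{Proof of Theorem \ref{t:coherence}}

\begin{lemma}[Properties of the smoother]\label{l:F}
The operator $F$ in \eqref{e:F} is Hermitian and has range $r:=d(t-1)\leq\sqrt d/\mu$. Moreover $\mathsf{f}\geq1/2$ on $[0,\mu]$, and
\[
\|1_XF\|_{\HS}^2\leq(1+9d)^d\,\bar\nu(X,\mu)\quad\text{for all }X\subset\T.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\sin\phi$ with $0\leq\phi\leq\pi/2$. Then
\[
\frac{\sin t\phi}{t\sin\phi}=\frac1t\sum_{|j|\leq(t-1)/2}\cos2j\phi
\]
is a polynomial of degree $(t-1)/2$ in $\lambda^2$, which gives the range. This polynomial is at least $1-t^2\phi^2/6\geq1-t^2\lambda^2/2$. Hence $\mathsf{f}(\lambda)\geq(1-1/(2d))^d\geq1/2$ for $\lambda\leq\mu$. Finally $t\geq1/(3\mu\sqrt d)$, so that
\[
\mathsf{f}(\lambda)^2\leq\min\{1,9d\mu^2/\lambda^2\}^d\leq(1+9d)^d(1+\lambda^2/\mu^2)^{-d}.\qedhere
\]
\end{proof}

The next lemma is a form of the argument in \cite[\S10]{HMT11}.

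\begin{lemma}[Random sampling of a range]\label{l:sample}
Let $Y$ be a matrix with singular values $\sigma_1\geq\sigma_2\geq\cdots$, extended by zeros, and let $s>k\geq0$ be integers. If $\xi_1,\dots,\xi_s$ are independent standard complex Gaussian vectors, then for each fixed $v$,
\[
\E\dist\big(Yv,\operatorname{span}\{Y\xi_1,\dots,Y\xi_s\}\big)^2\leq\Big(\sigma_{k+1}^2+\frac{1}{s-k}\sum_{i>k}\sigma_i^2\Big)\|v\|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is at most the number of columns of $Y$. In a basis of right singular vectors, split $v=(v_1,v_2)$ and the Gaussian matrix $\Xi=(\xi_1,\dots,\xi_s)$ into their first $k$ rows and the remaining rows. Let $\Sigma_2:=\operatorname{diag}(\sigma_{k+1},\dots)$ and $z:=\Xi_1^*(\Xi_1\Xi_1^*)^{-1}v_1$, with $z:=0$ if $k=0$. Then $\|Yv-Y\Xi z\|=\|\Sigma_2(v_2-\Xi_2z)\|$. Since $\Xi_2$ is centred and independent of $z$, the mean square of this is $\|\Sigma_2v_2\|^2+\|\Sigma_2\|_{\HS}^2\,\E\|z\|^2$. The mean of the complex inverse Wishart matrix $(\Xi_1\Xi_1^*)^{-1}$ is $I/(s-k)$, so $\E\|z\|^2=\|v_1\|^2/(s-k)$.
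\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coherence}]
Fix $B\in\cB_b$, and set $B_i:=B^{[ir]}$, $m:=\|1_{B_n}F\|_{\HS}^2$, and $Y:=1_BF^n$. Since $F$ has range $r$,
\[
Y=(1_{B_0}F)(1_{B_1}F)\cdots(1_{B_{n-1}}F)=Y1_{B_n}.
\]
If $m=0$ then $Y=0$ and \eqref{e:oneblock} below is trivial, so let $m>0$.

Each factor $1_{B_i}F$ has at most $16m$ singular values above $1/4$. Removing them leaves an operator $Y_i$ with $\|Y_i\|\leq1/4$ and $\|Y_i\|_{\HS}^2\leq m$. By telescoping, $Y-Y_0\cdots Y_{n-1}$ has rank at most $k:=\lfloor16nm\rfloor$. Hence $\sigma_{k+i}(Y)\leq\sigma_i(Y_0\cdots Y_{n-1})$, and so
\[
\sigma_{k+1}(Y)^2\leq16^{-n},\qquad\sum_{i>k}\sigma_i(Y)^2\leq16^{1-n}m.
\]
By \eqref{e:sB} and Lemma \ref{l:F}, $s_B\geq32nm$, and thus $s_B-k\geq16nm$.

By Lemma \ref{l:F} again, any $u\in\ran P_\mu$ equals $F^nv$ with $\|v\|\leq2^n\|u\|$. Since $1_Bu=Y(1_{B_n}v)$, Lemma \ref{l:sample} gives
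\begin{equation}\label{e:oneblock}
\E\|1_B(I-\Pi)u\|^2\leq2\cdot16^{-n}\|1_{B_n}v\|^2.
\end{equation}
Each site lies in $B_n$ for at most $(3+2nr/b)^d$ blocks $B$. Summing \eqref{e:oneblock} over $B$ proves \eqref{e:deficit}.
\end{proof}

\section{Analysis of the coarse operators}\label{s:coarse}

Until the end of \S\ref{s:solver}, $D$ is local and $\|D^{-1}\|\leq\kappa$. Let $H:=D$ if $D$ is Hermitian, and otherwise let
\begin{equation}\label{e:dilation}
H:=\begin{pmatrix}0&D\\D^*&0\end{pmatrix}.
\end{equation}
Denote by $\cH$ the space of lattice fields on which $H$ acts. Then $H$ is Hermitian and local, $\|H^{-1}\|\leq\kappa$, and
\begin{equation}\label{e:Hnu}
\|1_X1_{[-\mu,\mu]}(H)\|_{\HS}^2\leq\nu(X,\mu),
\end{equation}
with equality in the case \eqref{e:dilation}. We work with the skew-Hermitian operator $A:=iH$.

A \emph{coarse space at scale $\ell$} is a direct sum $\bigoplus_{B\in\cB_\ell}\C^{k_B}$, with $k_B\geq0$. A \emph{blocking map} is an isometry $Q$ from such a space into $\cH$ that sends the summand indexed by $B$ to fields supported in $B$. Given $Q$, define
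\begin{equation}\label{e:GT}
\Pi:=QQ^*,\qquad G:=(\ell A+\Pi)^{-1},\qquad T:=I-Q^*GQ.
\end{equation}
The inverse exists. Indeed, if $(\ell A+\Pi)x=0$, then pairing with $x$ and taking real parts gives $\Pi x=0$, and hence $Ax=0$.

\begin{lemma}[Algebraic identities]\label{l:algebra}
For every blocking map,
\begin{gather}
TQ^*=\ell\,Q^*GA,\qquad \ell AGQ=QT,\qquad T^{-1}=I+\ell^{-1}Q^*A^{-1}Q,\label{e:intertwine}\\
\re\langle Ty,y\rangle=\|Ty\|^2,\qquad \|Ty\|^2+\|(I-T)y\|^2=\|y\|^2.\label{e:GW}
\end{gather}
\end{lemma}

\begin{proof}
The first two identities follow from $\ell GA=I-G\Pi$ and $\ell AG=I-\Pi G$. By the first, $T(I+\ell^{-1}Q^*A^{-1}Q)=T+Q^*GQ=I$. Since $A^{-1}$ is skew-Hermitian, $T^{-1}+(T^{-1})^*=2I$. Equivalently $T+T^*=2T^*T$, which is the Ginsparg--Wilson relation and implies \eqref{e:GW}.
\end{proof}

\begin{definition}
A blocking map at scale $\ell$ is \emph{admissible} if
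\[
\|(I-\Pi)x\|\leq\ell\|Ax\|+\tfrac12\|x\|\quad\text{for all }x\in\cH.
\]
\end{definition}

\begin{lemma}[Stability and locality]\label{l:local}
If $Q$ is admissible, then $\|G\|\leq20$, $\|Q^*G\|\leq5$, and
\begin{equation}\label{e:decay}
\|1_XG1_{X'}\|\leq40\,e^{-c\dist(X,X')/\ell}\quad\text{for all }X,X'\subset\T.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=Gf$. Then $\|\Pi x\|^2=\re\langle f,x\rangle$ and $\ell\|Ax\|\leq\|f\|+\|\Pi x\|$. By admissibility,
\[
\|x\|\leq2\|\Pi x\|+2\ell\|Ax\|\leq4\big(\|f\|\|x\|\big)^{1/2}+2\|f\|\leq\tfrac12\|x\|+10\|f\|.
\]
Thus $\|x\|\leq20\|f\|$ and $\|Q^*x\|^2\leq20\|f\|^2$.

For \eqref{e:decay} we use the Combes--Thomas argument \cite{CT73}. Let $E$ be multiplication by $\exp(c\dist(\cdot,X')/\ell)$. Since $A$ is local, $\ell\|EAE^{-1}-A\|\leq3^d\ell(e^{c/\ell}-1)$. Since $\Pi$ is block diagonal and the weight varies by a factor of at most $e^c$ on each block, $\|E\Pi E^{-1}-\Pi\|\leq2(e^c-1)$. For $c$ small, depending only on $d$, these two bounds add up to at most $1/40$. Then $\|EGE^{-1}\|\leq40$, and \eqref{e:decay} follows.
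\end{proof}

Below, $\log$ denotes the principal logarithm. It is applied only to invertible matrices with spectrum in the closed right half-plane.

\begin{lemma}[One coarsening step]\label{l:step}
Let $Q$ be admissible at scale $\ell$, and let $R$ be an isometry such that $Q':=QR$ is a blocking map at scale $16\ell$. Let $\Pi'$ and $T'$ be given by \eqref{e:GT} for $Q'$ and $16\ell$. Suppose that, for some $0\leq\gamma\leq1/2$,
\begin{equation}\label{e:wap}
\|(I-RR^*)y\|\leq3\|Ty\|+\gamma\|y\|\quad\text{for all }y.
\end{equation}
Set $\tau:=1/15$ and $M:=T+\tau RR^*$. Then $\|I-M\|\leq0.996$, and
\begin{align}
\|(\Pi-\Pi')x\|&\leq15\ell\|Ax\|+\gamma\|x\|\quad\text{for all }x\in\cH,\label{e:increment}\\
T'&=(1+\tau)\big(I-\tau R^*M^{-1}R\big),\label{e:Tnext}\\
T^{-1}&=M^{-1}+\tau(1+\tau)\,M^{-1}R\,T'^{-1}R^*M^{-1},\label{e:inverse}\\
\tr\log T&=\tr\log M+\tr\log T'-(\operatorname{rank}R)\log(1+\tau).\label{e:trlog}
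\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:GW}, $e(y):=\re\langle My,y\rangle=\|Ty\|^2+\tau\|R^*y\|^2$. By \eqref{e:wap}, $\|y\|\leq6\|Ty\|+2\|R^*y\|$. The Cauchy--Schwarz inequality then gives $\|y\|^2\leq96\,e(y)$, and also $\|My\|^2\leq(1+\tau)e(y)$. Therefore
\[
\|(I-M)y\|^2\leq\|y\|^2-(1-\tau)e(y)\leq\big(1-\tfrac{7}{720}\big)\|y\|^2\leq0.996^2\|y\|^2.
\]

Next, $(\Pi-\Pi')x=Q(I-RR^*)Q^*x$, and $\|TQ^*x\|\leq5\ell\|Ax\|$ by \eqref{e:intertwine} and Lemma \ref{l:local}. Thus \eqref{e:wap} implies \eqref{e:increment}.

The formula for $T^{-1}$ in \eqref{e:intertwine}, used at both scales, gives
\begin{equation}\label{e:Tinv}
T'^{-1}=I+\tfrac1{16}R^*(T^{-1}-I)R=(1+\tau)^{-1}\big(I+\tau R^*T^{-1}R\big).
\end{equation}
By the Woodbury identity, $(I+\tau R^*T^{-1}R)^{-1}=I-\tau R^*M^{-1}R$, which proves \eqref{e:Tnext}. The same identity applied to $T=M-\tau RR^*$ gives \eqref{e:inverse}.

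Finally, for $0\leq s\leq\tau$, both $T+sRR^*$ and $I+sR^*T^{-1}R$ have positive-definite Hermitian part. Hence
\[
\tr\log(T+sRR^*)-\tr\log T-\tr\log(I+sR^*T^{-1}R)
\]
is continuous in $s$. It vanishes at $s=0$, and it lies in $2\pi i\mathbb{Z}$ because $\det(T+sRR^*)=\det T\det(I+sR^*T^{-1}R)$. It therefore vanishes at $s=\tau$, and \eqref{e:trlog} follows from \eqref{e:Tinv}.
\end{proof}

\section{Construction of the coarse spaces}\label{s:select}

In this section and the next,
\[
n:=\lceil C_0\log(2N\kappa/\eps)\rceil,
\]
where $C_0$ is sufficiently large in terms of $d$ and $q$. We use without comment inequalities that hold for all large $n$.

The blocks of $\cB_\ell$ form a discrete torus, whose $\ell^\infty$ distance we call the \emph{block distance}. The \emph{block range} of an operator on a coarse space is defined using this distance. We recall the Schur test: if the entries of an operator between blocks at block distance $k$ have norm at most $h(k)$, then the operator has norm at most $\sum_{z\in\mathbb{Z}^d}h(|z|_\infty)$.

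We also use Jacobi's method \cite[\S8.5]{GVL}. A rotation that removes the largest off-diagonal entry of a Hermitian $k\times k$ matrix multiplies the squared Hilbert--Schmidt norm of the off-diagonal part by at most $1-k^{-2}$. It costs $O(k\log k)$ operations if the entries are kept in a heap. Thus, when $k$ and the norm of the matrix are at most $e^n$, one finds in $n^Ck^3$ operations an orthonormal basis in which the off-diagonal part has norm at most $e^{-n^2}$.

Let $Q$ be admissible at scale $\ell$, and suppose that we are given an operator $\widetilde T$ such that
\begin{equation}\label{e:given}
\widetilde T\text{ has block range }n^3\quad\text{and}\quad\|\widetilde T-T\|\leq e^{-n^2/2}.
\end{equation}
Define
\[
\varphi(s):=\sum_{0\leq i\leq n/8}\binom ni s^i(1-s)^{n-i},\qquad\widetilde\Phi:=\varphi(\widetilde T^*\widetilde T),\qquad\eta:=n^{-4d}.
\]
For $B'\in\cB_{16\ell}$, compress $\widetilde\Phi^2$ to the space $V_{B'}:=\bigoplus_{B\subset B'}\C^{k_B}$ and apply Jacobi's method. Retain the basis vectors whose diagonal entry exceeds $\eta^2$. Let $k_{B'}$ be their number and $E_{B'}$ their span. Let $R$ be the isometry whose columns are all the retained vectors. Then $QR$ is a blocking map at scale $16\ell$.

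\begin{lemma}[Approximation property and dimension]\label{l:select}
The isometry $R$ satisfies \eqref{e:wap} with $\gamma=1/(2n)$, and
\begin{equation}\label{e:rank}
k_{B'}\leq64\,\nu\big(B'^{[3n^4\ell]},1/\ell\big)\quad\text{for all }B'\in\cB_{16\ell}.
\end{equation}
In particular, $\sum_{B'}(1+k_{B'})^p\leq n^CW_p(\ell)$ for $p=2,3$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, $\varphi(s)$ is the probability that a binomial variable with parameters $n$ and $s$ is at most $n/8$. Markov's inequality gives $(1-\varphi(s))^2\leq1-\varphi(s)\leq8s$, and Hoeffding's inequality gives $\varphi(s)\leq e^{-n/32}$ for $s\geq1/4$. Since $\|T\|\leq1$ by \eqref{e:GW}, the operator $\Phi:=\varphi(T^*T)$ satisfies
\begin{equation}\label{e:Phi}
\|(I-\Phi)y\|\leq3\|Ty\|,\qquad\|T\Phi y\|\leq\tfrac12\|\Phi y\|+e^{-n/32}\|y\|.
\end{equation}
The moduli of the coefficients of $\varphi$ add up to at most $3^n$, so $\|\widetilde\Phi-\Phi\|\leq C^ne^{-n^2/2}\leq e^{-n}$. Moreover, $\widetilde\Phi$ is Hermitian and has block range $2n^4$. By construction,
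\begin{equation}\label{e:kept}
\|\widetilde\Phi v\|\geq\tfrac12\eta\|v\|\ \text{ on }E_{B'},\qquad\|\widetilde\Phi v\|\leq2\eta\|v\|\ \text{ on }V_{B'}\cap E_{B'}^\perp.
\end{equation}

\smallskip\noindent\emph{The approximation property.}
Write a vector in the range of $I-RR^*$ as $\sum_{B'}v_{B'}$ with $v_{B'}\in V_{B'}\cap E_{B'}^\perp$. On any block of $\cB_\ell$, at most $(5n^4)^d$ of the vectors $\widetilde\Phi v_{B'}$ are non-zero. Hence, by \eqref{e:kept},
\[
\|(I-RR^*)\widetilde\Phi\|=\|\widetilde\Phi(I-RR^*)\|\leq2\eta(5n^4)^{d/2}\leq\frac1{4n}.
\]
Applying $I-RR^*$ to $y=(I-\Phi)y+(\Phi-\widetilde\Phi)y+\widetilde\Phi y$ and using \eqref{e:Phi}, we obtain \eqref{e:wap} with $\gamma=1/(2n)$.

\smallskip\noindent\emph{The dimension.}
For $v\in E_{B'}$, let $y:=\widetilde\Phi v$ and $x:=GQy$. By \eqref{e:Phi} and \eqref{e:kept},
\[
\|Ty\|\leq\tfrac12\|y\|+(e^{-n/32}+2e^{-n})\|v\|\leq\tfrac35\|y\|.
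\]
Since $Q^*x=(I-T)y$, \eqref{e:GW} gives $\|x\|\geq\frac45\|y\|$. In particular, the map $v\mapsto x$ is injective on $E_{B'}$. By \eqref{e:intertwine},
\[
\ell\|Hx\|=\|Ty\|\leq\tfrac34\|x\|.
\]
Thus, with $P:=1_{[-1/\ell,1/\ell]}(H)$, we have $\|(I-P)x\|\leq\frac34\|x\|$.

The field $Qy$ is supported in $B'^{[2n^4\ell]}$. With $X:=B'^{[3n^4\ell]}$, the bound \eqref{e:decay} gives $\|x-1_Xx\|\leq40e^{-cn^4}\|y\|\leq\frac18\|x\|$. Therefore
\[
\|1_XPx\|\geq\|1_Xx\|-\|(I-P)x\|\geq\tfrac18\|x\|
\]
for all $x$ in a space of dimension $k_{B'}$. It follows that $k_{B'}\leq64\|1_XP\|_{\HS}^2$, and \eqref{e:Hnu} gives \eqref{e:rank}.

Finally, each such set $X$ meets at most $n^C$ blocks of $\cB_\ell$, and each block of $\cB_\ell$ meets at most $n^C$ of these sets. The last assertion then follows from additivity of $\nu$ and H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{t:solver}}\label{s:solver}

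Let $\ell_j:=16^j$ and define $J$ by $\ell_{J-1}=\ell$. For part (ii), take $\ell$ to be the largest power of $16$ not exceeding $L$. In both cases $J\leq n$.

\subsection{The set-up}

We construct, for $0\leq j\leq J$, blocking maps $Q_j$ at scale $\ell_j$ and operators $\widetilde T_j$ of block range $n^3$ such that
\begin{equation}\label{e:induction}
\|(I-\Pi_j)x\|\leq\ell_j\|Ax\|+\frac{j}{2n}\|x\|,\qquad e_j:=\|\widetilde T_j-T_j\|\leq n^{C_1(j+1)}e^{-n^2}.
\end{equation}
Here $\Pi_j$ and $T_j$ are the exact operators \eqref{e:GT} of $Q_j$, and $C_1$ depends only on $d$. The bounds \eqref{e:induction} imply that $Q_j$ is admissible and that \eqref{e:given} holds. The maps $Q_j$ are used only in the analysis and are never formed.

Let $Q_0:=I$, so that $G_0=(I+A)^{-1}$ and $T_0=I-G_0=AG_0$. Since $\|(I-A)/2\|\leq2^{-1/2}$, the operators
\[
\widetilde G_0:=\frac12\sum_{i=0}^{n^3}\Big(\frac{I-A}2\Big)^i,\qquad\widetilde T_0:=I-\widetilde G_0
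\]
approximate $G_0$ and $T_0$ to within $e^{-n^2}$. Thus \eqref{e:induction} holds for $j=0$.

Suppose that it holds for some $j<J$. Construct $R_j$ from $\widetilde T_j$ as in \S\ref{s:select}, and set $Q_{j+1}:=Q_jR_j$. The first bound in \eqref{e:induction} for $j+1$ follows from Lemma \ref{l:select} and \eqref{e:increment}. Let
\[
M_j:=T_j+\tau R_jR_j^*,\qquad\widetilde M_j:=\widetilde T_j+\tau R_jR_j^*,\qquad Z_j:=\sum_{i=0}^{n^3}(I-\widetilde M_j)^i.
\]
By Lemma \ref{l:step}, $\|I-\widetilde M_j\|\leq0.997$. Hence
\begin{equation}\label{e:Z}
\|Z_j\|\leq C,\qquad\|Z_j-M_j^{-1}\|\leq Ce_j+e^{-n^2},\qquad Z_j\text{ has block range }n^6.
\end{equation}
Define $\widetilde T_{j+1}$ by deleting from $(1+\tau)(I-\tau R_j^*Z_jR_j)$ all entries at block distance greater than $n^3$.

By \eqref{e:Tnext}, \eqref{e:Z}, and the Schur test, the retained entries contribute at most $C(2n^3+1)^d(e_j+e^{-n^2})$ to $e_{j+1}$. Blocks of $\cB_{\ell_{j+1}}$ at block distance $k$ are at least $(k-2)\ell_{j+1}$ sites apart. Since $Q_{j+1}$ is admissible, \eqref{e:decay} and the Schur test show that the entries of $T_{j+1}$ beyond block distance $n^3$ contribute at most $e^{-n^2}$. This proves \eqref{e:induction} for $j+1$, for a suitable $C_1$.

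We now count operations. By Lemma \ref{l:select} for $j\geq1$, and since $W_p(1)\geq N$ for $j=0$,
\begin{equation}\label{e:sizes}
\sum_{B\in\cB_{\ell_j}}(1+k_B)^p\leq n^CW_p^*(\ell),\qquad0\leq j\leq J,\quad p=2,3.
\end{equation}
For $j=J$, the right-hand side can be replaced by $n^CW_p(\ell)$. Each level requires at most $n^C$ sums and products of operators of block range at most $n^C$, and one application of Jacobi's method per block. In a product, each block takes part in at most $n^C$ products of small matrices, and $k_1k_2k_3\leq k_1^3+k_2^3+k_3^3$. The set-up therefore costs $n^CW_3^*(\ell)$ operations. In the same way, applying $\widetilde G_0$, $Z_j$, $R_j$, or $R_j^*$ to a vector costs $n^CW_2^*(\ell)$ operations, and applying $\widetilde T_J$ or its adjoint costs $n^CW_2(\ell)$.

\subsection{Proof of part (i)}

By \eqref{e:intertwine}, $\|T_j^{-1}\|\leq1+\kappa/\ell_j\leq2\kappa$. Hence the singular values of $\widetilde T_J$ lie in $[\frac12(1+\kappa/\ell)^{-1},2]$, and $\|\widetilde T_J^{-1}-T_J^{-1}\|\leq C\kappa^2e^{-n^2/2}$. Chebyshev iteration for the normal equations, run for $Cn^2(1+\kappa/\ell)$ steps, therefore applies a linear operator $X_J$ with
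\begin{equation}\label{e:XJ}
\|X_J-T_J^{-1}\|\leq C\kappa^2e^{-n^2/2}.
\end{equation}
For $j=J-1,\dots,0$, let
\begin{equation}\label{e:X}
X_j:=Z_j+\tau(1+\tau)Z_jR_jX_{j+1}R_j^*Z_j.
\end{equation}
Comparing with \eqref{e:inverse} and using \eqref{e:Z}, we find that
\[
\|X_j-T_j^{-1}\|\leq C\|X_{j+1}-T_{j+1}^{-1}\|+C\kappa e^{-n^2/2}.
\]
Since $A^{-1}=T_0^{-1}G_0$ and $J\leq n$,
\begin{equation}\label{e:final}
\|X_0\widetilde G_0-A^{-1}\|\leq C^n\kappa^2e^{-n^2/2}\leq\eps.
\end{equation}
Now $D^{-1}$ is either $iA^{-1}$ or an off-diagonal component of it, and $\|f\|\leq\|D^{-1}f\|$. Thus \eqref{e:final} gives the required accuracy. Applying $X_0$ by \eqref{e:X} visits each level once, which gives the stated cost.

\subsection{Proof of part (ii)}

Now $\cB_{\ell_J}$ consists of a single block. We compute $X_J:=\widetilde T_J^{-1}$ by Gaussian elimination, in $n^CW_3^*(L)$ operations by \eqref{e:sizes}. Then \eqref{e:XJ} and \eqref{e:final} hold as before, and the equation is solved.

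By \eqref{e:Z} and \eqref{e:X}, the entries of $X_j$ at block distance at most $n^6$ involve only entries of $X_{j+1}$ at block distance at most $3n^6/16+2\leq n^6$. They can therefore be computed for $j=J-1,\dots,0$ in turn, by products of operators of block range at most $n^C$. Those of $X_0$ determine the entries of $X_0\widetilde G_0$ at distance at most $1$, and \eqref{e:final} bounds their error.

Since $T_0=A(I+A)^{-1}$, and the eigenvalues of $T_0$ and $I+A$ have positive real part, $\tr\log A=\tr\log(I+A)+\tr\log T_0$. By \eqref{e:trlog},
\[
\tr\log A=\tr\log(I+A)+\sum_{j<J}\Big(\tr\log M_j-(\operatorname{rank}R_j)\log(1+\tau)\Big)+\tr\log T_J.
\]
We approximate $\log((I+A)/2)$ and $\log M_j$ by $n^3$ terms of the series $\log(I-Y)=-\sum_{i\geq1}Y^i/i$, with $Y=(I-A)/2$ and $Y=I-\widetilde M_j$, respectively. The scalars $\log2$ and $\log(1+\tau)$ are computed from the same series. The error in each trace is at most $CNe^{-n^2/2}$.

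For the last term, $T_J^{-1}=I+iS$ with $S$ Hermitian, so $\tr\log T_J=-\sum_s\log(1+is)$, where $s$ runs over the eigenvalues of $S$. By \eqref{e:XJ} and Weyl's inequality, Jacobi's method applied to $(X_J-X_J^*)/(2i)$ gives these eigenvalues to within $C\kappa^2e^{-n^2/2}$. The function $s\mapsto\log(1+is)$ is $1$-Lipschitz, and it can be evaluated to within $e^{-n^2}$ in $n^C$ operations by repeated square roots and the series above.

Altogether we obtain $\tr\log A$ to within $CnN\kappa^2e^{-n^2/2}\leq\eps$. Finally,
\[
\tr\log A=\log|\det H|+\frac{i\pi}{2}\sig H.
\]
The real part is $\log|\det D|$ or $2\log|\det D|$. If $D$ is Hermitian then $H=D$, and the signature is obtained by rounding. \qed

\section{Proof of Theorem \ref{t:gauge}}

In this section constants may depend on $c_0$. A \emph{cube of side $\ell\leq L$} is a translate of $\{0,\dots,\ell-1\}^d$, together with the links that it has as a subset of $\mathbb{Z}^d$. A gauge transformation replaces $U(x,y)$ by $h(x)U(x,y)h(y)^*$, with $h(x)$ unitary. It conjugates $D_U$ by a site-diagonal unitary operator, and so does not change $\nu$.

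\begin{definition}
Let $\ell\leq L/5$ be a positive integer. A gauge field is \emph{$\ell$-regular} if, for each cube of side $5\ell$, there is a gauge transformation after which $\|U(x,y)-I\|\leq1/\ell$ on all links of that cube.
\end{definition}

\begin{lemma}[Mode numbers in a regular field]\label{l:weyl}
If $D_U$ is of Dirac type and $U$ is $\ell$-regular, then $\nu(X,1/\ell)\leq C$ for every cube $X$ of side $\ell$.
\end{lemma}

\begin{proof}
Let $H_U$ be given by \eqref{e:dilation}, and let $P:=1_{[-1/\ell,1/\ell]}(H_U)$. Let $X$ be a cube of side $\ell$ for which $\nu_*:=\nu(X,1/\ell)=\|1_XP\|_{\HS}^2$ is largest. The cube $X^+:=X^{[2\ell]}$ has side $5\ell$, so $\|1_{X^+}P\|_{\HS}^2\leq5^d\nu_*$. We work in the gauge that regularity provides for $X^+$.

Let $\chi:=\max\{0,1-\dist(\cdot,X)/\ell\}$. Then
\[
H_I\chi P=(H_I-H_U)\chi\,1_{X^+}P+[H_U,\chi]\,1_{X^+}P+\chi P\,(H_UP).
\]
Each of $(H_I-H_U)\chi$, $[H_U,\chi]$, and $H_UP$ has norm at most $C/\ell$. Hence, by \eqref{e:free},
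\[
\|\Delta^{1/2}\chi P\|_{\HS}^2\leq c_0^{-1}\|H_I\chi P\|_{\HS}^2\leq C\ell^{-2}\nu_*.
\]
For $K\geq1$, let $\Theta$ be the spectral projector of $\Delta$ onto $[0,K^2/\ell^2]$. Counting momenta shows that its diagonal entries are at most $C(K/\ell+1/L)^d$, so $\|\Theta\chi\|_{\HS}^2\leq CK^d$. Therefore
\[
\nu_*\leq\|\chi P\|_{\HS}^2=\|\Theta\chi P\|_{\HS}^2+\|(I-\Theta)\chi P\|_{\HS}^2\leq CK^d+CK^{-2}\nu_*.
\]
Taking $K$ to be a large constant proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauge}]
Let $\lambda\geq1$, and suppose that
\begin{equation}\label{e:reg}
U\text{ is $\ell$-regular for all integers }2\leq\ell\leq\min\{\lambda,L/5\}.
\end{equation}
Given $\ell\leq L$, let $\ell_0:=\max\{1,\lfloor\min\{\ell,\lambda,L/5\}\rfloor\}$, so that $\min\{\ell,\lambda\}/10\leq\ell_0\leq\ell$. Cubes of side $\ell_0$ have bounded mode number at level $1/\ell_0$, by Lemma \ref{l:weyl} if $\ell_0\geq2$ and trivially if $\ell_0=1$. Covering $B\in\cB_\ell$ by such cubes gives $\nu(B,1/\ell)\leq\nu(B,1/\ell_0)\leq C(1+\ell/\lambda)^d$. Hence
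\begin{equation}\label{e:Wbound}
W_p(\ell)\leq CN\ell^{-d}(1+\ell/\lambda)^{pd},\qquad p=2,3.
\end{equation}
If $\lambda\geq L$, we use Theorem \ref{t:solver}(ii). Otherwise we use Theorem \ref{t:solver}(i), with $\ell$ the largest power of $16$ not exceeding $\lambda$. In either case the equation is solved in
\begin{equation}\label{e:cost}
\tO\big(N+N\kappa\lambda^{-d-1}\big)\quad\text{operations.}
\end{equation}

(i) In the complete axial gauge on a cube of side $5\ell$, each link is a product of at most $5d\ell$ conjugates of plaquette variables or their inverses. It is thus within $5d\ell\delta$ of $I$. Hence \eqref{e:reg} holds with $\lambda=\max\{1,(5d\delta)^{-1/2}\}$, and \eqref{e:cost} gives the result.

(ii) This follows from part (i) and Lemma \ref{l:plaquette}.

(iii) By Lemma \ref{l:twod}, outside the exceptional set \eqref{e:reg} holds with
\[
\lambda=\max\big\{1,c\beta^{1/3}(\log N\beta)^{-2/3}\big\}.
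\]
For $d=2$, \eqref{e:Wbound} gives $W_3(\ell)\leq CN(1+\ell^4\lambda^{-6})$. If $\ell>\kappa$, then $\nu(\cdot,1/\ell)=0$ and $W_3(\ell)\leq N$. Thus $W_3^*(L)\leq CN(1+\min\{L,\kappa\}^4\lambda^{-6})$, and Theorem \ref{t:solver}(ii) completes the proof.
\end{proof}

\appendix

\section{Small-field estimates for the Wilson measure}

The estimates in this appendix use standard methods. The setting is that of \S\ref{s:dirac}, and $\cL:=\log(N\beta)$. The group $\mathsf{G}$ can be covered by $\beta^C$ translates of the set $\{g\in\mathsf G:\|g-I\|_{\HS}\leq\beta^{-1/2}\}$, so this set has Haar measure at least $\beta^{-C}$. Restricting all variables to it gives
\begin{equation}\label{e:Zlower}
z:=\int_{\mathsf{G}}w(g)\,dg\geq\beta^{-C},\qquad Z\geq\beta^{-CN}.
\end{equation}

\begin{lemma}\label{l:plaquette}
With $\Prob_\beta$-probability at least $1-(N\beta)^{-1}$, all plaquettes satisfy $\|U_\square-I\|\leq C(\cL/\beta)^{1/2}$.
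\end{lemma}

\begin{proof}
Given the links in two opposite lattice hyperplanes, the two halves of the torus are independent and their laws are mirror images. Thus $\Prob_\beta$ is reflection positive, and the chessboard estimate applies \cite{FILS78}, \cite[Theorem 5.8]{Bi09}. It states that if an event $\mathcal{E}$ depends only on the links of a unit cell $\{0,1\}^d$, then $\Prob_\beta(\mathcal{E})^N$ is at most the probability that the reflected copies of $\mathcal{E}$ occur in all $N$ unit cells.

Let $\mathcal{E}$ be the event that $\|U_\square-I\|_{\HS}>s$ for some plaquette of the cell. Each plaquette lies in $2^{d-2}$ cells. If all the copies occur, there are therefore at least $2^{2-d}N$ such plaquettes. By \eqref{e:Zlower},
\[
\Prob_\beta(\mathcal{E})\leq\big(Z^{-1}e^{-2^{1-d}\beta s^2N}\big)^{1/N}\leq\beta^Ce^{-2^{1-d}\beta s^2}.
\]
Take $s^2$ to be a large constant times $\cL/\beta$, and sum over the cells.
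\end{proof}

\begin{lemma}\label{l:twod}
Let $d=2$. With $\Prob_\beta$-probability at least $1-(N\beta)^{-1}$, the field $U$ is $\ell$-regular for all positive integers $\ell\leq\min\{c\beta^{1/3}\cL^{-2/3},L/5\}$.
\end{lemma}

\begin{proof}
Fix such an $\ell$ and a square $X$ of side $5\ell$. Let $\Prob_X$ be the Wilson measure on the links of $X$ with free boundary conditions. We first show that
\begin{equation}\label{e:compare}
\Prob_\beta(\mathcal{E})\leq z^{-1}\Prob_X(\mathcal{E})
\end{equation}
for every event $\mathcal{E}$ that depends only on these links.

The character expansion on the torus \cite{Mi75,Wi91} gives $Z=\sum_\pi\hat w_\pi^N$. Here $\pi$ runs over the irreducible representations of $\mathsf{G}$, with characters $\chi_\pi$, and $\hat w_\pi:=(\dim\pi)^{-1}\int w\,\overline{\chi_\pi}\,dg$. The $\hat w_\pi$ are real because $w(g^{-1})=w(g)$, and $N$ is even. Keeping only the trivial representation gives $Z\geq z^N$.

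The plaquettes outside $X$ form a non-empty connected subgraph of the dual lattice. Choose a rooted spanning tree of it, and bound the weight of the root by $1$. Then, moving away from the root, integrate over the link that each plaquette shares with its parent. This link is not in $X$ and occurs in only one remaining weight, so each integration produces a factor $z$. The normalising constant of $\Prob_X$ is likewise one factor $z$ per plaquette of $X$. Hence $Z\,\Prob_\beta(\mathcal{E})\leq z^{N-1}\Prob_X(\mathcal{E})$, which proves \eqref{e:compare}.

Now gauge the vertical links and the bottom row of $X$ to $I$. Under $\Prob_X$, the horizontal link at height $k\leq5\ell$ in a given column is then $g_1\cdots g_k$, where the $g_i$ are independent with density $w/z$. Let $s^2:=K\cL/\beta$, with $K$ a large constant. Each $g_i$ satisfies $\|g_i-I\|_{\HS}\leq s$ except with probability at most $z^{-1}e^{-K\cL/2}$.

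Conditioned on these bounds, the $g_i$ are still independent and their law is invariant under inversion. Since $g+g^*-2I=-(g-I)^*(g-I)$, we get $\|\E g_i-I\|\leq s^2/2$. Write
\[
g_1\cdots g_k-I=\sum_{i=1}^kg_1\cdots g_{i-1}(g_i-\E g_i)+\sum_{i=1}^kg_1\cdots g_{i-1}(\E g_i-I).
\]
The first sum is a martingale with increments of norm at most $2s$. By Azuma's inequality, applied to the real and imaginary parts of each entry,
\[
\|g_1\cdots g_k-I\|\leq Cs(K\ell\cL)^{1/2}+5\ell s^2
\]
except with probability at most $Ce^{-K\cL}$. The right-hand side is at most $1/\ell$ when $\ell\leq c\beta^{1/3}\cL^{-2/3}$ and $c$ is small in terms of $K$.

There are at most $N^3$ choices of $\ell$, $X$, and the link. By \eqref{e:compare} and \eqref{e:Zlower}, the total probability of failure is at most $CN^4\beta^Ce^{-K\cL/2}$, which is at most $(N\beta)^{-1}$ for $K$ large.
\end{proof}

\end{document}
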